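\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G(\theta_0,\theta_1,\theta_2)}
\newcommand{\kmax}{k_{\max}}
\newcommand{\jj}{\mathbf j}

\begin{document}
\title[Graphs with three eigenvalues, one of which is bounded]{Nonregular graphs with three eigenvalues,\\ one of which is bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider connected nonregular graphs with exactly three distinct eigenvalues $\theta_0>\theta_1>\theta_2$.
We prove that such a graph is complete bipartite or has fewer than $3000\min\{\theta_1,-\theta_2\}^6$ vertices.
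For graphs with two valencies, Cheng, Gavrilyuk, Greaves, and Koolen proved finiteness when $\theta_1$ is bounded and asked whether it holds when $\theta_2$ is bounded.
Our bound gives both statements for any number of valencies.
We also show that some vertex is always adjacent to more than a third of the vertices.
\end{abstract}

\maketitle

\section{Introduction}

A connected regular graph with three distinct eigenvalues is strongly regular.
The nonregular graphs with three distinct eigenvalues were investigated by Bridges and Mena~\cite{BM}, Muzychuk and Klin~\cite{MK}, and Van Dam~\cite{Dam}.
They include the complete bipartite graphs $K_{a,b}$ with $a\ne b$, certain cones over strongly regular graphs, and several families built from designs; see Greaves and Yip~\cite{GY1,GY2} for recent constructions.
Write $\G$ for the set of connected nonregular graphs whose distinct eigenvalues are $\theta_0>\theta_1>\theta_2$.
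A graph with exactly two distinct valencies is called \textbf{biregular}.

A theorem of Neumaier~\cite{Neu} describes all sufficiently large strongly regular graphs with a given smallest eigenvalue and hence, by taking complements, those with a given second largest eigenvalue.
For nonregular graphs, Cheng, Gavrilyuk, Greaves, and Koolen proved the following.

\begin{theorem}[{See \cite[Theorem 4.7]{CGGK}}]\label{thm:old}
For each positive integer $t$ there is a constant $C(t)$ such that every biregular graph in $\G$ with $0<\theta_1\leqslant t$ has at most $C(t)$ vertices.
\end{theorem}

Their proof gives a constant $C(t)$ of order $t^8$.
They asked \cite[Section 9, Problem (V)]{CGGK} whether there is a similar finiteness theorem for biregular graphs with bounded smallest eigenvalue.
The complement of a graph in $\G$ usually has more than three eigenvalues, so this does not follow from Theorem~\ref{thm:old}.

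When the number of valencies is unrestricted, the graphs with $\theta_2\geqslant-2$ were classified by Van Dam~\cite{Dam}, those with $\theta_1\leqslant1$ by Cheng, Greaves, and Koolen~\cite{CGK}, and those with $\theta_0<8$ by Chuang and Omidi~\cite{CO}.
There is also a bound on the number of vertices in terms of $\theta_1$ and $\theta_2$ together \cite[Proposition 3.3]{CGGK}.
To our knowledge, finiteness was not known for any fixed integer $\theta_1\geqslant2$ or $\theta_2\leqslant-3$.
Our main result covers all of these cases.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be an $n$-vertex graph in $\G$ that is not complete bipartite.
Set $t=\min\{\theta_1,-\theta_2\}$ and $T=\max\{\theta_1,-\theta_2\}$.
Then the following hold:
\begin{enumerate}[(i)]
\item $n<50\,t^2\max\{T,2t^2\}$;
\item $T<60\,t^4$;
\item $n<3000\,t^6$.
\end{enumerate}
\end{theorem}

Thus the hypothesis of biregularity can be removed from Theorem~\ref{thm:old}, and the exponent $8$ can be lowered to $6$.
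Moreover, Problem (V) has an affirmative answer for any number of valencies.
Part (i) is attained, up to a constant factor, by an infinite family of graphs.
We do not know whether the exponents in (ii) and (iii) are optimal, but lowering either would rule out almost all members of an infinite family of feasible parameters for strongly regular graphs.

In Section~\ref{sec:prelim} we fix notation and state the results that we quote.
In Section~\ref{sec:val} we show that the largest valency of an $n$-vertex graph in $\G$ exceeds $n/3$.
This reduces Theorem~\ref{thm:main} to a bound on the largest valency, which we prove in Section~\ref{sec:bound}.
There we also extend Neumaier's theorem to all connected graphs with three eigenvalues.
In Section~\ref{sec:cones} we compare our bounds with cones over strongly regular graphs, and in Section~\ref{sec:open} we list some open problems.

\section{Graphs with three distinct eigenvalues}\label{sec:prelim}

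Our notation follows \cite{CGGK}.
Let $\Gamma$ be an $n$-vertex graph in $\G$ with adjacency matrix $A$ and largest valency $\kmax$.
We write $d_x$ for the valency of a vertex $x$, and $\nu_{x,y}$ for the number of common neighbours of distinct vertices $x$ and $y$.
To shorten the formulae we set
\[
r=\theta_1,\qquad m=-\theta_2,\qquad P=rm,\qquad t=\min\{r,m\},\qquad T=\max\{r,m\}.
\]
Since $\Gamma$ has an induced path on three vertices, interlacing gives $r\geqslant0$ and $m\geqslant\sqrt2$.
Since $\Gamma$ is connected and nonregular, $\theta_0$ is simple and $\theta_0<\kmax$.

There is a positive $\theta_0$-eigenvector $\alpha$ such that $(A-rI)(A+mI)=\alpha\alpha^\top$ (see \cite{Dam} or \cite[Section 2]{CGGK}).
Comparing entries gives
\begin{equation}\label{eq:dnu}
d_x=\alpha_x^2+P\quad\text{and}\quad \nu_{x,y}=\alpha_x\alpha_y+(r-m)A_{x,y}.
\end{equation}
Applying $A$ and $(A-rI)(A+mI)$ to $\alpha$ gives
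\begin{equation}\label{eq:perron}
\sum_{z\sim x}\alpha_z=\theta_0\alpha_x\quad\text{and}\quad\sum_z\alpha_z^2=(\theta_0-r)(\theta_0+m).
\end{equation}
Let $M$ denote the largest entry of $\alpha$, so that $\kmax=M^2+P$, and let $S$ denote the sum of the entries of $\alpha$.

\begin{theorem}[See \cite{Dam,CGGK,CGK}]\label{thm:known}
Let $\Gamma$ be an $n$-vertex graph in $\G$ that is not complete bipartite.
Then $\Gamma$ is not bipartite, $\theta_0$ is an integer, and one of the following holds:
\begin{enumerate}[(a)]
\item $\Gamma$ is the Petersen cone or the Van Dam-Fano graph, so that $r=1$, $m=2$, $\kmax=10$, and $n\in\{11,14\}$;
\item $r>1$ is irrational, $m=r+1$, $P$ is an integer, and $n=2\theta_0+1$;
\item $r$ and $m$ are integers, both at least $2$.
\end{enumerate}
\end{theorem}

Here the statement about bipartite graphs is \cite[Corollary 2.3]{CGGK}, the statements about integrality are \cite[Propositions 2 and 3]{Dam}, and the classification for $r\leqslant1$ is \cite[Theorem 1.1]{CGK}.

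The next lemma is a weak form of \cite[Lemma 3.1]{CGGK}.

\begin{lemma}\label{lem:alpha}
Let $\Gamma$ be a non-bipartite graph in $\G$, and let $x$ and $y$ be vertices.
Then the following hold:
\begin{enumerate}[(i)]
\item $\alpha_x\geqslant1$, and if $\alpha_x\neq\alpha_y$ then $|\alpha_x-\alpha_y|\geqslant1$;
\item $\alpha_y(M-\alpha_y)\leqslant P+\max\{0,m-r\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $P$ and $r-m$ are integers.
By \eqref{eq:dnu}, so are $\alpha_x^2$ and $(\alpha_x-\alpha_y)^2$, which gives (i).
Part (ii) is trivial if $\alpha_y=M$.
Otherwise, choose $v$ with $\alpha_v=M$ and substitute \eqref{eq:dnu} into $\nu_{v,y}\leqslant d_y$.
\end{proof}

Define
\[
G_1=A+mI-\frac{\alpha\alpha^\top}{\theta_0-r}\quad\text{and}\quad G_2=rI-A+\frac{\alpha\alpha^\top}{\theta_0+m}.
\]
By \eqref{eq:perron}, both matrices annihilate $\alpha$.
It follows that $G_i/(r+m)$ is the orthogonal projection onto the $\theta_i$-eigenspace of $A$.
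In particular, $G_1$ and $G_2$ are positive semidefinite.
The diagonal of $G_1$ gives
\begin{equation}\label{eq:diag}
M^2\leqslant m(\theta_0-r).
\end{equation}
For a vertex $x$, a set $U$ of vertices, and $i\in\{1,2\}$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:cs}
\Big(\sum_{y\in U}(G_i)_{x,y}\Big)^2\leqslant (G_i)_{x,x}\sum_{y,z\in U}(G_i)_{y,z}.
\end{equation}

Since $A$ has trace zero, the multiplicities $m_1$ and $m_2$ of $\theta_1$ and $\theta_2$ are
\begin{equation}\label{eq:mult}
m_1=\frac{(n-1)m-\theta_0}{r+m}\quad\text{and}\quad m_2=\frac{(n-1)r+\theta_0}{r+m}.
\end{equation}
We will combine these with the following bound of Bell and Rowlinson.

\begin{theorem}[See \cite{BR}]\label{thm:bell}
Suppose that a graph on $n>4$ vertices has an eigenvalue $\theta\notin\{0,-1\}$ of multiplicity $n-l$.
Then $n\leqslant l(l+1)/2$.
\end{theorem}

\section{Bounds for the valencies}\label{sec:val}

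In this section we show that $n<3\kmax$.
There is no such inequality for strongly regular graphs, as the square grids show.

Let $\Gamma$ be a non-bipartite graph in $\G$.
Set
\[
a=(r+1)m,\qquad b=r(m-1),\qquad c=(r+1)(m-1),
\]
so that $0<b<c<a$, and define the polynomials
\[
p(X)=X^2-\frac{S}{\theta_0-r}X+a\quad\text{and}\quad q(X)=X^2-\frac{S}{\theta_0+m}X+b.
\]
Let $\jj$ be the all-ones vector.
By \eqref{eq:dnu}, each vertex $x$ satisfies
\begin{equation}\label{eq:pq}
(G_1\jj)_x=p(\alpha_x)\quad\text{and}\quad (G_2\jj)_x=-q(\alpha_x).
\end{equation}

The projections of $\jj$ onto the eigenspaces underlie the notion of a main eigenvalue, which Rowlinson~\cite{Row} used to study biregular graphs in $\G$.
For such graphs, one of the two vectors in \eqref{eq:pq} is zero, and this gives the formula $\alpha_1\alpha_2\in\{a,b\}$ of \cite[Theorem 4.3 (iii)]{CGGK}.
The next lemma is our substitute for that formula.
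Its proof adapts the classical argument for locating the zeros of orthogonal polynomials.

\begin{lemma}\label{lem:roots}
Let $\Gamma$ be a non-bipartite graph in $\G$.
Then the following hold:
\begin{enumerate}[(i)]
\item some vertex $y$ satisfies $\alpha_y^2\leqslant a$;
\item $M^2\geqslant b$ and $S\leqslant(\theta_0+m)(M+b/M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors $\alpha$, $G_1\jj$, and $G_2\jj$ lie in different eigenspaces of $A$, so
\begin{equation}\label{eq:orth}
\sum_x\alpha_x\,p(\alpha_x)=\sum_x\alpha_x\,q(\alpha_x)=\sum_xp(\alpha_x)q(\alpha_x)=0.
\end{equation}
As $\alpha$ is positive, each of $p$ and $q$ is nonpositive at some positive number.
Their constant terms are positive, so their roots are real and positive.
Let $\sigma'\leqslant\sigma$ be the roots of $p$ and let $\tau'\leqslant\tau$ be the roots of $q$.
Then $\sigma\sigma'=a$ and $\tau\tau'=b$.

The polynomial $(X-\sigma)(X-b/\sigma)$ differs from $q(X)$ by a scalar multiple of $X$.
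Hence \eqref{eq:orth} gives
\[
\sum_x(\alpha_x-\sigma)^2(\alpha_x-\sigma')(\alpha_x-b/\sigma)=0.
\]
Note that $b/\sigma<\sigma'$.
If $\alpha_x>\sigma'$ for all $x$, then the last two factors of each term are positive, and so $\alpha_x=\sigma$ for all $x$.
This is impossible because $\Gamma$ is nonregular.
Therefore some vertex $y$ has $\alpha_y\leqslant\sigma'\leqslant\sqrt a$, which proves (i).

Similarly, $(X-\tau')(X-a/\tau')$ differs from $p(X)$ by a scalar multiple of $X$, and so
\[
\sum_x(\alpha_x-\tau')^2(\alpha_x-\tau)(\alpha_x-a/\tau')=0.
\]
Here $a/\tau'>\tau$.
If $M<\tau$, then the last two factors of each term are negative, and again $\Gamma$ is regular.
Therefore $M\geqslant\tau\geqslant\sqrt b$.
The function $X+b/X$ is increasing for $X\geqslant\sqrt b$, so $S/(\theta_0+m)=\tau+b/\tau\leqslant M+b/M$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\Gamma$ be a non-bipartite graph in $\G$.
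Let $x$ be a vertex with $\alpha_x=M$, and let $W$ be the set of vertices other than $x$ that are not adjacent to $x$.
Then
\[
S=(\theta_0+1)M+\sum_{z\in W}\alpha_z\quad\text{and}\quad MS-\sum_z\alpha_z^2=c\,\kmax-\sum_{z\in W}\alpha_z^2.
\]
\end{lemma}
\begin{proof}
The first equation follows from \eqref{eq:perron}.
For the second, we count the edges between $W$ and the neighbourhood of $x$.
A neighbour $z$ of $x$ lies on $d_z-1-\nu_{x,z}=c-\alpha_z(M-\alpha_z)$ of these edges, and a vertex $z\in W$ lies on $\nu_{x,z}=M\alpha_z$ of them.
Hence
\[
\sum_{z\sim x}\alpha_z(M-\alpha_z)+\sum_{z\in W}M\alpha_z=c\,\kmax.
\]
Subtracting $\sum_{z\in W}\alpha_z^2$ turns the left-hand side into $\sum_z\alpha_z(M-\alpha_z)$, as required.
\end{proof}

\begin{theorem}\label{thm:third}
Let $\Gamma$ be an $n$-vertex graph in $\G$.
Then $n<3\kmax$.
\end{theorem}
\begin{proof}
If $\Gamma$ is complete bipartite, or is in case (a) or (b) of Theorem~\ref{thm:known}, then $n<2\kmax$.
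In case (b) this holds because $\theta_0\leqslant\kmax-1$.
So we may assume that we are in case (c).

By \eqref{eq:pq}, we have
\[
0\leqslant\jj^\top G_2\jj=\frac{S^2}{\theta_0+m}-\sum_z\alpha_z^2-bn.
\]
Using Lemma~\ref{lem:roots} (ii) and then Lemma~\ref{lem:count}, we obtain
\[
bn\leqslant MS-\sum_z\alpha_z^2+\frac{bS}{M}
=c\,\kmax+b(\theta_0+1)+\sum_{z\in W}\alpha_z\Big(\frac bM-\alpha_z\Big).
\]
Each term of the last sum is at most $b^2/(4M^2)\leqslant b/4$.
Also $c/b=1+1/r\leqslant3/2$ and $\theta_0+1\leqslant\kmax$.
Dividing by $b$ therefore gives
\[
n\leqslant\tfrac52\kmax+\tfrac14(n-1-\kmax),
\]
that is, $3n\leqslant9\kmax-1$.
\end{proof}

\begin{remark}\label{rem:39}
There are graphs in $\mathcal G(14,2,-4)$ with $n=39$ and $\kmax=17$ (see \cite[Table 1]{CGGK}).
Hence the constant $3$ cannot be replaced by a number smaller than $39/17$.
\end{remark}

\section{Bounding one of the eigenvalues}\label{sec:bound}

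Most of this section is devoted to the following bound on $M$.

\begin{proposition}\label{pro:M}
Let $\Gamma$ be a graph in $\G$ such that $r$ and $m$ are integers, both at least $2$.
Then $M^2<16\,t^2\max\{T,2t^2\}$.
\end{proposition}

In Sections~\ref{sub:highlow}--\ref{sub:case2} we assume that $\Gamma$ is a counterexample.
Set $\eta=P/M^2$.
Since $P=tT$ and $t\geqslant2$, our assumption gives
\begin{equation}\label{eq:hyp}
\eta t\leqslant\tfrac1{16},\qquad \eta\leqslant\tfrac1{32},\qquad M^2\geqslant32t^4.
\end{equation}
We also have $r,m\leqslant P/2$, and hence $c<a=P+m\leqslant\frac32P$.

\subsection{High and low vertices}\label{sub:highlow}

Call a vertex $x$ \textbf{low} if $\alpha_x<2\eta M$, and \textbf{high} if $\alpha_x>(1-2\eta)M$.

\begin{lemma}\label{lem:highlow}
The following hold:
\begin{enumerate}[(i)]
\item every vertex is either low or high, and both kinds occur;
\item $\theta_0<2P$ or $\theta_0+m>(1-2\eta)M^2$.
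\end{enumerate}
\end{lemma}
\begin{proof}
If $2\eta M\leqslant\alpha_y\leqslant(1-2\eta)M$, then $\alpha_y(M-\alpha_y)\geqslant2(1-2\eta)P>\frac32P$, contrary to Lemma~\ref{lem:alpha} (ii).
A vertex $x$ with $\alpha_x=M$ is high.
The vertex $y$ of Lemma~\ref{lem:roots} (i) has $\alpha_y^2\leqslant\frac32\eta M^2<(1-2\eta)^2M^2$, so it is low.
This proves (i).

By Lemma~\ref{lem:count} and \eqref{eq:perron}, we have
\[
\theta_0M^2<MS\leqslant(\theta_0-r)(\theta_0+m)+c\,\kmax<\theta_0(\theta_0+m)+\tfrac32P(M^2+P).
\]
Hence
\begin{equation}\label{eq:quad}
\theta_0(M^2-m-\theta_0)<\tfrac32P(M^2+P).
\end{equation}
Suppose that (ii) fails.
Then both factors on the left of \eqref{eq:quad} are at least $2P$.
Their sum is $M^2-m$, so their product is at least $2P(M^2-m-2P)\geqslant2P(M^2-\frac52P)$.
Now \eqref{eq:quad} gives $M^2<13P$, contrary to \eqref{eq:hyp}.
\end{proof}

We now distinguish two cases.
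In the first we apply \eqref{eq:cs} to $G_1$ and the high neighbours of a low vertex.
In the second we apply it to $G_2$ and the low neighbours of a high vertex.

\subsection{The case $3m<4r$}\label{sub:case1}

\begin{lemma}\label{lem:case1}
There is no counterexample to Proposition~\ref{pro:M} with $3m<4r$.
\end{lemma}
\begin{proof}
In this case $m\leqslant\frac43t$, so $\eta m\leqslant\frac1{12}$.
By \eqref{eq:diag}, we have $\theta_0>M^2/m=P/(\eta m)\geqslant12P$.
Hence the second alternative of Lemma~\ref{lem:highlow} (ii) holds.
Together with $r,m\leqslant\frac12\eta M^2$ and $\theta_0<\kmax=(1+\eta)M^2$, it gives
\begin{equation}\label{eq:theta0}
\theta_0>(1-\tfrac52\eta)M^2\quad\text{and}\quad(1-3\eta)M^2<\theta_0-r<(1+\eta)M^2.
\end{equation}

Choose a low vertex $y$ with $\alpha_y$ as large as possible.
Let $U$ be the set of high neighbours of $y$ and set $h=|U|$.
By \eqref{eq:perron}, we have $\theta_0\alpha_y\leqslant hM+d_y\alpha_y$.
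Moreover, $d_y=\alpha_y^2+P<(4\eta+1)\eta M^2\leqslant\frac98\eta M^2$, and so $\theta_0-d_y>(1-4\eta)M^2\geqslant\frac78M^2$.
Since $\alpha_y\geqslant1$, it follows that
\begin{equation}\label{eq:hlow}
h>\tfrac78M.
\end{equation}

Next we bound $h$ from above.
We have $(G_1)_{y,y}<m$.
For all $x,z\in U$, not necessarily distinct, \eqref{eq:theta0} gives
\[
(G_1)_{y,x}>1-\frac{2\eta}{1-3\eta}\geqslant\frac{27}{29}
\quad\text{and}\quad
\frac{\alpha_x\alpha_z}{\theta_0-r}>\frac{(1-2\eta)^2}{1+\eta}>1-5\eta.
\]
The entries of $A$ are at most $1$, so $\sum_{x,z\in U}(G_1)_{x,z}\leqslant mh+5\eta h^2$.
Since $(27/29)^2>5/6$, inequality \eqref{eq:cs} yields
\[
\tfrac56h^2<m^2h+5\eta mh^2\leqslant m^2h+\tfrac5{12}h^2.
\]
Thus $h<\frac{12}5m^2$.
By \eqref{eq:hlow}, we obtain $M<\frac87\cdot\frac{12}5\cdot\frac{16}9t^2<5t^2$, contrary to \eqref{eq:hyp}.
\end{proof}

\subsection{The case $3m\geqslant4r$}\label{sub:case2}

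\begin{lemma}\label{lem:case2}
There is no counterexample to Proposition~\ref{pro:M} with $3m\geqslant4r$.
\end{lemma}
\begin{proof}
In this case $t=r$, so $\eta r\leqslant\frac1{16}$.
Fix a vertex $x$ with $\alpha_x=M$.

\medskip\noindent\textbf{Claim 1.} Every low vertex $y$ has $\alpha_y^2<m/4$, and no two low vertices are adjacent.

\smallskip
If $y$ is low, then $\alpha_y^2<4\eta^2M^2=4\eta rm\leqslant m/4$.
If $y$ and $z$ were adjacent low vertices, then \eqref{eq:dnu} would give $\nu_{y,z}<m/4+r-m\leqslant0$.

\medskip\noindent\textbf{Claim 2.} We have $\theta_0+m>\frac{15}{16}M^2$.

\smallskip
Let $y$ be a low vertex.
It has more than $P$ neighbours, and all of them are high.
Hence $2\eta M\theta_0>\theta_0\alpha_y>P(1-2\eta)M$, which gives $\theta_0>15P$.
The claim now follows from Lemma~\ref{lem:highlow} (ii).

\medskip\noindent\textbf{Claim 3.} The vertex $x$ has at most $2r^2$ low neighbours.

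\smallskip
Let $U$ be the set of low neighbours of $x$ and set $u=|U|$.
By Claim 2, for each $y\in U$ we have
\[
(G_2)_{x,x}<r+\tfrac{16}{15}<\tfrac85r\quad\text{and}\quad(G_2)_{x,y}<-1+\tfrac{16}{15}\cdot2\eta\leqslant-\tfrac{14}{15}.
\]
Also $\sum_{y,z\in U}(G_2)_{y,z}\leqslant ru+\frac{16}{15}\cdot4\eta^2u^2\leqslant ru+5\eta^2u^2$.
Hence \eqref{eq:cs} yields
\[
\big(\tfrac{14}{15}\big)^2u^2\leqslant\tfrac85r^2u+8r\eta^2u^2\leqslant\tfrac85r^2u+\tfrac1{64}u^2.
\]
Since $(14/15)^2-1/64>4/5$, we obtain $u\leqslant2r^2$.

\medskip\noindent\textbf{Claim 4.} Every high vertex $w$ has $\alpha_w=M$.

\smallskip
Choose a high vertex $w$ with $\alpha_w$ as small as possible, and suppose that $\varepsilon=M-\alpha_w$ is positive.
Then $1\leqslant\varepsilon<2\eta M$ by Lemma~\ref{lem:alpha} (i).
For a vertex $v$, set
\[
\Phi(v)=\sum_{z\sim v}(M-\alpha_z)=Md_v-\theta_0\alpha_v.
\]
Using \eqref{eq:dnu} and $\theta_0<M^2+P$, we find that
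\begin{equation}\label{eq:Philow}
\Phi(x)-\Phi(w)=\varepsilon(M^2+M\alpha_w-\theta_0)>\varepsilon(M\alpha_w-P)>\varepsilon(1-3\eta)M^2.
\end{equation}
On the other hand, all terms $M-\alpha_z$ are nonnegative.
Therefore $\Phi(x)-\Phi(w)$ is at most the sum of $M-\alpha_z$ over the neighbours $z$ of $x$ that are not neighbours of $w$.
The number of such vertices $z$ is
\[
d_x-\nu_{x,w}\leqslant M\varepsilon+P+m<\tfrac72P=\tfrac72\eta M^2.
\]
Each high one contributes at most $\varepsilon$.
By Claim 3, the low ones contribute at most $2r^2M$ in total.
Comparing with \eqref{eq:Philow} gives
\[
\varepsilon\big(1-\tfrac{13}2\eta\big)M^2<2r^2M.
\]
Since $\varepsilon\geqslant1$ and $1-\frac{13}2\eta>\frac34$, we obtain $M<\frac83r^2$, contrary to \eqref{eq:hyp}.

\medskip\noindent\textbf{Claim 5.} The vector $\alpha$ takes a single value $\beta$ on the low vertices.

\smallskip
By Claims 1 and 4, each low vertex $y$ satisfies $\theta_0\alpha_y=Md_y=M(\alpha_y^2+P)$.
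This is a quadratic equation for $\alpha_y$ whose roots have product $P$.
By Claim 1, they cannot both come from low vertices.

\medskip
We have shown that $\Gamma$ is biregular, and we finish as in the proof of \cite[Theorem 4.7]{CGGK}.
Let $y$ be a low vertex.
By \eqref{eq:pq}, the $y$-entry of the equation $AG_1\jj=rG_1\jj$ reads $d_y\,p(M)=r\,p(\beta)$.
Thus $p(M)$ and $p(\beta)$ are both positive, both negative, or both zero.
By \eqref{eq:orth} they are both zero, and so $M\beta=a=P+m$.

By Claim 3, there are at least $M^2+P-2r^2$ high vertices.
Since $M^2-2r^2>M^2/2>\beta^2$, this number exceeds $d_y$.
Hence some high vertex $v$ is not adjacent to $y$, and
\[
P+m=M\beta=\nu_{v,y}\leqslant d_y=\beta^2+P.
\]
Therefore $\beta^2\geqslant m$, contrary to Claim 1.
\end{proof}

Lemmas~\ref{lem:case1} and~\ref{lem:case2} together prove Proposition~\ref{pro:M}.

\subsection{Bounding the number of vertices}

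The last step is to play an upper bound for a multiplicity against Theorem~\ref{thm:bell}.
This idea is taken from \cite{CGGK}, and it is analogous to the use of the absolute bound in \cite{Neu}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We go through the cases of Theorem~\ref{thm:known}.
In case (a) we have $t=1$, $T=2$, and $n\leqslant14$, so all three bounds hold.

In case (b) we have $t>1$, $T=t+1$, and $P<2t^2$.
Take a vertex $y$ with $\alpha_y<M$.
By Lemma~\ref{lem:alpha}, both $\alpha_y$ and $M-\alpha_y$ are at least $1$, and so $M-1\leqslant\alpha_y(M-\alpha_y)\leqslant P+1$.
Hence $M<4t^2$ and $n<2\kmax=2(M^2+P)<36t^4$.
Again all three bounds hold.

Now suppose that we are in case (c), so that $t\geqslant2$.
By Theorem~\ref{thm:third} and Proposition~\ref{pro:M},
\begin{equation}\label{eq:n}
n<3(M^2+tT)<(48t^2+3t)\max\{T,2t^2\}\leqslant\tfrac{99}2t^2\max\{T,2t^2\}.
\end{equation}
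This proves (i), and it also gives (ii) and (iii) if $T\leqslant2t^2$.

Suppose that $T>2t^2$.
Let $f$ be the multiplicity of whichever of $\theta_1$ and $\theta_2$ has absolute value $T$.
By \eqref{eq:mult} and $\theta_0<n$, we have
\begin{equation}\label{eq:f}
f<\frac{(t+1)n}{T}\leqslant\frac{3tn}{2T}.
\end{equation}
Together with \eqref{eq:n}, this gives $f<\frac{297}4t^3$.
Since $t\geqslant2$, it follows that $f+5<75t^3$.

The other of $\theta_1$ and $\theta_2$ equals $\pm t$ and has multiplicity $n-(f+1)$.
Since $n>P\geqslant4$, Theorem~\ref{thm:bell} applies and gives
\[
n\leqslant\tfrac12(f+1)(f+2)<\tfrac12(75t^3)^2<3000t^6.
\]
Finally, by \eqref{eq:f} and $f\geqslant1$,
\[
T<\frac{3tn}{2f}\leqslant\frac{3t(f+1)(f+2)}{4f}\leqslant\tfrac34t(f+5)<60t^4.\qedhere
\]
\end{proof}

We record two consequences.
Recall that a \textbf{Latin square graph} is the block graph of an orthogonal array of strength $2$ and index $1$, and a \textbf{Steiner graph} is the block graph of a $2$-$(v,k,1)$ design.

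\begin{theorem}[See \cite{Neu}]\label{thm:neu}
Let $m\geqslant2$ be an integer.
With finitely many exceptions, a strongly regular graph with smallest eigenvalue $-m$ is a complete multipartite graph, a Latin square graph, or a Steiner graph.
\end{theorem}

We can now replace strong regularity by a purely spectral hypothesis.

\begin{corollary}\label{cor:neu}
For each positive integer $\ell$ there is a constant $C(\ell)$ with the following property.
Let $\Gamma$ be a connected graph, regular or not, with more than $C(\ell)$ vertices and exactly three distinct eigenvalues $\theta_0>\theta_1>\theta_2$.
Suppose that $\Gamma$ is not complete multipartite.
\begin{enumerate}[(i)]
\item If $\theta_2\geqslant-\ell$, then $\Gamma$ is a Latin square graph or a Steiner graph.
\item If $\theta_1\leqslant\ell$, then the complement of $\Gamma$ is a Latin square graph or a Steiner graph.
\end{enumerate}
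\end{corollary}
\begin{proof}
Take $C(\ell)\geqslant3000\ell^6$.
In either case, Theorem~\ref{thm:main} shows that $\Gamma$ is regular, and hence strongly regular.
Its eigenvalues are integers, since otherwise it would have $(2\theta_1+1)^2=(2\theta_2+1)^2$ vertices.
The complement of $\Gamma$ is strongly regular with smallest eigenvalue $-1-\theta_1$, and it is not complete multipartite because $\Gamma$ is connected.
Now apply Theorem~\ref{thm:neu} to $\Gamma$ in (i) and to its complement in (ii), enlarging $C(\ell)$ to exclude the exceptions.
\end{proof}

The second consequence concerns De Caen's question about the number of distinct valencies (see \cite[Section 9, Problem (X)]{CGGK}).

\begin{corollary}\label{cor:val}
A non-bipartite graph in $\G$ has fewer than $23\,t^{5/2}$ distinct valencies, where $t=\min\{\theta_1,-\theta_2\}$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:alpha}, each entry of $\alpha$ lies in $[1,\sqrt a]$ or in $[M-\sqrt a,M]$, and distinct entries differ by at least $1$.
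So there are at most $2\sqrt a+1$ distinct valencies.
By Theorem~\ref{thm:main} (ii), we have $a\leqslant(t+1)T<120t^5$, and the bound follows.
\end{proof}

\section{Cones over strongly regular graphs}\label{sec:cones}

In this section we discuss how far Theorem~\ref{thm:main} is from being sharp.
The \textbf{cone over} a graph is obtained by adding one vertex and joining it to all the others.

\begin{proposition}[See \cite{MK}]\label{pro:cone}
Let $\Lambda$ be a connected non-complete strongly regular graph on $v$ vertices with eigenvalues $k>r>-m$.
If $v=m(k+m)$, then the cone over $\Lambda$ is in $\mathcal G(k+m,r,-m)$.
\end{proposition}

\begin{remark}\label{rem:AG}
Let $m$ be a prime power, and let $\Lambda$ be the Steiner graph on the lines of the affine space $\operatorname{AG}(3,m)$.
Then $v=m^4+m^3+m^2$ and the eigenvalues of $\Lambda$ are $m^3+m^2$, $m^2$, and $-m$, so Proposition~\ref{pro:cone} applies.
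The cone over $\Lambda$ has $t=m$, $T=m^2$, and $n>m^4$, while Theorem~\ref{thm:main} (i) gives $n<100m^4$.
Hence that bound is sharp up to a constant factor on this family.
\end{remark}

\begin{remark}\label{rem:feasible}
For an integer $m\geqslant2$, set $r=\frac12m^2(m^2-1)-m$ and $f=m^3+m^2-m-3$.
Consider the parameters
\[
(v,k,\lambda,\mu)=\big(\tfrac12m^3f,\ (m+1)r,\ 2r-m,\ r\big).
\]
A direct calculation gives
\[
v=m(k+m),\qquad v\mu=(k-r)(k+m),\qquad (v-1)m-k=f(r+m).
\]
So a strongly regular graph with these parameters has spectrum $\{[k]^1,[r]^f,[-m]^{v-1-f}\}$, and its multiplicities are integers.
The absolute bound holds, since $m^3\leqslant f+3$ and $f\leqslant v-1-f$.
The Krein conditions
\[
(r+1)(k+r-2rm)\leqslant(k+r)(m-1)^2,\qquad (m-1)(2rm+m-k)\leqslant(k-m)(r+1)^2
\]
also hold, since $k+r-2rm\leqslant0$ and $2rm+m-k\leqslant rm\leqslant k-m$.
For $m=2$ these are the parameters of the triangular graph $T(8)$.
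We make no claim about existence for $m\geqslant3$.

By Proposition~\ref{pro:cone}, the cone over such a graph would have three eigenvalues, with $t=m$, $T\sim t^4/2$, and $n\sim t^6/2$.
Lowering the exponent in part (ii) or (iii) of Theorem~\ref{thm:main} would therefore prove that these strongly regular graphs do not exist for any sufficiently large $m$.
\end{remark}

\section{Open problems}\label{sec:open}

We close with some questions that our results leave unanswered.

\begin{enumerate}[(I)]
\item What is the infimum of the exponents $e$ such that $n=O(\theta_1^{\,e})$ for all non-bipartite graphs in $\G$?
For each prime power $q$, Van Dam~\cite{Dam} constructed such a graph with $\theta_1=q$ and $n=2q^3+q^2+q$.
Hence the answer lies between $3$ and $6$.

\item What is the corresponding exponent for $-\theta_2$?
It lies between $4$ and $6$.
(See Remarks~\ref{rem:AG} and~\ref{rem:feasible}.)

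\item What is the supremum of $n/\kmax$ over all connected nonregular graphs with three eigenvalues?
(See Remark~\ref{rem:39}.)

\item Can the bound in Corollary~\ref{cor:val} be replaced by an absolute constant?
This is Problem (X) of \cite{CGGK}.
\end{enumerate}

\end{document}
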